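\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Prime Markov Ideals of Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\perpp}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\loc}{{\mathrm{local}(G)}}
\newcommand{\gl}{{\mathrm{global}(G)}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the local Markov ideal of a Bayesian network is prime, for any number of random variables with any numbers of levels. If all variables have equally many levels, the answer is a chain condition on the graph and one inequality per node. We also show that a single ideal quotient extracts the distinguished component, and that all components of the local and global Markov varieties are rational.
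\end{abstract}

\section{Introduction}

The conditional independence statements of a discrete Bayesian network $G$ are quadratic equations in the joint probabilities. They generate the Markov ideals $I_\loc\subseteq I_\gl$. Both lie in the \emph{distinguished prime} $P_G$, the ideal of the tables that factor according to $G$. These three ideals have the same non-negative zeros \cite[Theorem 3.27]{L}, but their complex zeros may differ.

Garcia, Stillman and Sturmfels proved that saturating either Markov ideal by a product ${\bf p}$ of marginal probabilities gives $P_G$ \cite[Theorem 8]{GSS}. They went on to classify small networks. Among the $30$ local Markov ideals on four variables, they found that $24$ are prime in the binary case and $22$ are prime for all numbers of levels \cite[Table 1, Theorem 11]{GSS}. Our aim is to extend this classification of prime ideals to all networks, and to replace the saturation by its optimal form.

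Sinnott \cite{Si} classified the networks on five nodes that are prime for all numbers of levels. For perfect networks $I_\gl$ is prime, by the theory of decomposable models \cite{GMS}, and Nicklasson \cite{N} gave a necessary condition for this in a larger toric class. Saturation formulas have been extended to staged trees and other birational models in \cite{DG}, \cite{DS}, \cite{BS}. We know of no earlier bound on the exponent in the saturation, and of no primality criterion covering all graphs with given numbers of levels.

Section 2 presents certain Markov ideals by triangular systems of equations. In Section 3 we deduce that exponent one always suffices:
$$(I_\loc:{\bf p})\;=\;(I_\gl:{\bf p})\;=\;P_G .$$
Section 4 parametrizes the remaining components. They are all rational, as was observed for the examples computed in \cite[Appendix]{GSS}.

Sections 5 and 6 contain the classification. Theorem \ref{criterion} gives a combinatorial condition which is necessary and sufficient for $I_\loc$ to be prime, for every graph and all numbers of levels. Prime local Markov ideals turn out to be Cohen--Macaulay. Theorem \ref{main} puts the condition in closed form when all variables have the same number of levels, which includes all binary networks. It also lists the graphs whose ideal is always prime. We do not classify radical Markov ideals, and for primality of $I_\gl$ our conditions are only sufficient.

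\section{A Presentation of Markov Ideals}

Let $G$ be an acyclic directed graph on $[n]=\{1,\dots,n\}$. We assume $u<v$ for each edge $u\to v$, which reverses the convention of \cite{GSS}. Node $v$ has $d_v\geq2$ levels, parents $\pa(v)$ and proper descendants $\de(v)$. For $A\subseteq[n]$ put $D_A=\prod_{v\in A}[d_v]$ and $d_A=|D_A|$. Thus $d_{[0]}=1$. Let $D=D_{[n]}$ and $R=\cc[p_x:x\in D]$. For $z\in D_A$, the \emph{marginal} $p(z)$ is the sum of all $p_x$ with $x_A=z$.

The ideal of a statement $A\perpp B\mid C$ is generated by the $2\times2$-minors of the matrices $(p(x_A,x_B,x_C))$, one for each $x_C$, with rows $x_A$ and columns $x_B$. Shrinking $A$ or $B$ shrinks the ideal. The ideal $I_\loc$ comes from the statements
$$v\perpp [n]\setminus(\{v\}\cup\pa(v)\cup\de(v))\mid\pa(v),$$
and $I_\gl$ comes from all d-separation statements. Their varieties in $\cc^D$ are $V_\loc$ and $V_\gl$.

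A \emph{stage} of $v$ is a pair $s=(v,\gamma)$ with $\gamma\in D_{\pa(v)}$. It carries a vector $\theta_s$ of $d_v$ unknowns, whose sum is denoted $t_s$. For $s=(v,x_{\pa(v)})$ we write $\theta_v(x)$ for the entry $x_v$ of $\theta_s$, and $t_v(x)$ for $t_s$. Then $P_G$ is the ideal of the tables $p_x=\lambda\prod_v\theta_v(x)$ with $\lambda\in\cc$ and all $t_s=1$. Put
$$N_v=[v-1]\setminus\pa(v),\qquad c_v=(d_v-1)(d_{N_v}-1)\,d_{\pa(v)} .$$
The variety $V(P_G)$ has dimension
$$\delta\;=\;1+\sum_v(d_v-1)d_{\pa(v)}\;=\;d_{[n]}-\sum_vc_v .$$

Fix integers $0\leq r(b)<b$ with $\pa(b)\subseteq[r(b)]$, and let $M_v=\{b:r(b)<v\}$. Let $I_v$ be the ideal of $v\perpp M_v\setminus(\{v\}\cup\pa(v))\mid\pa(v)$, and let $I^{(r)}=I_1+\dots+I_n$. We present $R/I^{(r)}$ by iterating an unnormalized form of the partial factorization map in \cite[\S4]{GSS}.

Take an unknown $w_z$ for each word $z\in D_{[v]}$ of length $|z|=v$, where $0\leq v<n$. Let $z^-$ be $z$ without its last letter. In $S=\cc[\theta,w]$ define
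$$\tau_z=\prod_{r(b)=v}t_b(z),\qquad f_z=\tau_zw_z-w_{z^-}\theta_v(z)\qquad(1\leq v=|z|<n).$$
We grade $S$ by the free abelian group with basis $e_s$ indexed by the stages. Write $e_b(z)=e_{(b,z_{\pa(b)})}$ and
$$L_z=\sum_{r(b)\leq|z|<b}e_b(z),\qquad L'_z=\sum_{r(b)<|z|<b}e_b(z).$$
The entries of $\theta_s$ get degree $e_s$, and $w_z$ gets degree $-L_z$. Then $f_z$ is homogeneous of degree $-L'_z$.

\begin{prop}\label{present}
The map $p_x\mapsto w_{x^-}\theta_n(x)$ identifies $R/I^{(r)}$ with the degree zero part of $S/\langle f_z\rangle$. Under this identification,
\begin{equation}\label{marg}
p(x_{M_v})\;=\;w_{x_{[v-1]}}\prod_{r(b)<v\leq b}\theta_b(x).
\end{equation}
\end{prop}

\begin{proof}
Let $A_v$ be the polynomial ring in the $\theta$'s of the nodes $\geq v$ and the $w_z$ with $|z|\geq v-1$, modulo the $f_z$ with $|z|\geq v$. We show by descending induction that $(A_v)_0=R/(I_v+\dots+I_n)$ and that (\ref{marg}) holds in $A_v$. For $v=n$ this is the Segre parametrization of one matrix per stage.

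Let $v<n$. The nodes $b$ with $r(b)=v$ are not parents of any node in $M_{v+1}$. Summing (\ref{marg}) for $v+1$ over their levels gives
\begin{equation}\label{marg2}
p(x_{M_v})\;=\;\tau_zw_z\prod_{r(b)<v<b}\theta_b(x),\qquad z=x_{[v]},
\end{equation}
in $A_{v+1}$. This yields (\ref{marg}) in $A_v$.

Take unknowns $y_z$ for $z\in D_{[v]}$. Then $A_v=A_{v+1}\otimes_{\cc[y]}\cc[\theta_v(z),w_{z^-}]$, where $y_z$ maps to $\tau_zw_z$ and to $w_{z^-}\theta_v(z)$. By the Segre parametrization again, the part of $A_v$ of degree zero in the stages of $v$ is $A_{v+1}/J$. Here $J$ is generated by the $2\times2$-minors of the matrices $(\tau_zw_z)$, one per stage of $v$, with rows $z_v$ and columns $z_{N_v}$.

It remains to see that $J_0$ is generated by the image of $I_v$. A minor on the columns containing $z$ and $z'$ has degree $-L'_z-L'_{z'}$. Only the $\theta$'s contribute positive degree. Hence every monomial of degree $L'_z+L'_{z'}$ is a monomial of degree zero times $\prod_{r(b)<v<b}\theta_b(x)\theta_b(x')$, for some extensions $x,x'$ of $z,z'$. By (\ref{marg2}), the minors multiplied by these products are the images of the generators of $I_v$.
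\end{proof}

\section{The Distinguished Component as an Ideal Quotient}

Let ${\bf p}$ be the product of the marginals $p(z)$ over all $z\in D_{[v]}$ with $1\leq v<n$. Each of them occurs once.

\begin{thm}\label{quotient}
Every Bayesian network satisfies $(I_\loc:{\bf p})=(I_\gl:{\bf p})=P_G$.
\end{thm}

The proof rests on a lemma about triangular systems. We reduce modulo primes, in the spirit of the proof of the Brian\c con--Skoda theorem in \cite{HH}. The power of $f_1\cdots f_m$ used below is the one from Fedder's criterion \cite{F}.

\begin{lem}\label{frob}
Consider a polynomial ring over $\cc$ whose unknowns include $t_1,\dots,t_k$ and $w_1,\dots,w_m$. Let $f_i=\tau_iw_i-y_i$ for $i\in[m]$, where $\tau_i$ is a monomial in the $t$'s, and $y_i$ has integer coefficients and does not involve $w_i,\dots,w_m$. Put $J=\langle f_1,\dots,f_m\rangle$, ${\bf t}=t_1\cdots t_k$ and $\tau=\tau_1\cdots\tau_m$. Then $(J:{\bf t}^\infty)=(J:\tau)$.
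\end{lem}

\begin{proof}
The saturation is spanned by integer polynomials $g$ with ${\bf t}^Ng\in J$ over $\zz$ for some $N$. We must show that $\tau g\in J$. By generic freeness, the quotient by $J$ is a free module over some $\zz[1/e]$. So it suffices to prove $\tau g\in J$ over every prime field $\mathbb F_\ell$.

Let $q>N$ be a power of $\ell$, and invert ${\bf t}$ and ${\bf w}=w_1\cdots w_m$. Let $\psi$ be the linear map which takes a Laurent monomial to its $q$-th root if all its exponents are divisible by $q$, and to zero otherwise. Then $\psi(a^qh)=a\,\psi(h)$. Put
$$U=\prod_{i=1}^m\Bigl(1-\frac{y_i}{\tau_iw_i}\Bigr)^{q-1}.$$
The difference $U-1$ is a linear combination of products $\prod_i(y_i/\tau_iw_i)^{a_i}$ with $0\leq a_i<q$, not all zero. If $i$ is the last index with $a_i>0$, then $w_i$ has exponent $-a_i$ in every monomial of this product. Hence $\psi(U)=1$, and $\tau g=\psi(\tau^qg^qU)$. Since ${\bf t}^Ng\in J$, there are polynomials $h_i$ with
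$$\tau^qg^qU\;=\;\frac{\tau g^{q-1}\,({\bf t}^Ng)\,(f_1\cdots f_m)^{q-1}}{{\bf t}^N{\bf w}^{q-1}}\;=\;\sum_if_i^q\,\frac{h_i}{{\bf t}^N{\bf w}^{q-1}} .$$
All exponents in the last fractions exceed $-q$, so $\psi$ takes these fractions to polynomials. Applying $\psi$ gives $\tau g\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Take $r(b)=b-1$. Then $M_v=[v]$ and $I^{(r)}\subseteq I_\loc\subseteq I_\gl\subseteq P_G$. Since ${\bf p}\notin P_G$, it suffices to show ${\bf p}P_G\subseteq I^{(r)}$.

Change coordinates in $S$, replacing one entry of each $\theta_s$ by $t_s$. Ordered by length, the $f_z$ satisfy the hypotheses of Lemma \ref{frob}. After inverting the $t_s$, we can solve the equations $f_z=0$ for the $w_z$, and we get $p_x=w_\emptyset\, t_1(x)\prod_v\theta_v(x)/t_v(x)$. So the image of any $g\in P_G$ in $S/\langle f_z\rangle$ is killed by a power of $\prod_st_s$. By the lemma it is killed by $\prod_z\tau_z$. By (\ref{marg}), the image of ${\bf p}$ is $\prod_z\tau_zw_z$. Proposition \ref{present} now gives ${\bf p}g\in I^{(r)}$.
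\end{proof}

\section{The Other Components}

A set of nodes is \emph{ancestral} if it contains the parents of its elements. Let $\mathcal A$ be the disjoint union of the $D_M$ over all ancestral sets $M$. For each stage $s=(v,\gamma)$ we form a matrix $Q_s$ with the columns
$$\bigl(\,p(z),\;p(z,1),\;\dots,\;p(z,d_v)\,\bigr)^T .$$
Here $z\in D_M$ extends $\gamma$, the set $M$ runs over the ancestral sets with $v\notin M\supseteq\pa(v)$, and $(z,a)\in D_{M\cup\{v\}}$. The top row is the sum of the others. Each column is a sum of columns with $M=[n]\setminus(\{v\}\cup\de(v))$. Hence $V_\loc$ is the locus where every $Q_s$ has rank at most one.

A subset $\sigma\subseteq\mathcal A$ is a \emph{pattern} if, in each $Q_s$, the entries indexed by $\sigma$ form either the empty set or a submatrix with $\rho_s\geq2$ rows. We call $s$ \emph{dead} in the first case and \emph{live} in the second. Join two elements of $\sigma$ if they occur in a common column of some $Q_s$, and let $\kappa(\sigma)$ be the number of connected components of this graph. Put
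$$\dim(\sigma)\;=\;\kappa(\sigma)+\sum_{s\ \rm live}(\rho_s-2).$$
Let $V_\sigma$ consist of the tables in $V_\loc$ with $\{z\in\mathcal A:p(z)\neq0\}=\sigma$. The full pattern has $\dim(\mathcal A)=\delta$.

\begin{thm}\label{strata}
The variety $V_\loc$ is the disjoint union of the $V_\sigma$ over all patterns $\sigma$. Each $V_\sigma$ is isomorphic to a non-empty open subset of $\cc^{\dim(\sigma)}$. Every irreducible component of $V_\loc$ or $V_\gl$ is a rational variety.
\end{thm}

\begin{proof}
The first assertion follows from the rank conditions. For a live stage $s$, let $\Theta_s$ be the set of vectors $(t_s,\theta_s)$ whose support is the given set of $\rho_s$ rows and whose first non-zero entry is $1$. It is a non-empty open subset of an affine space of dimension $\rho_s-2$, and $t_s\in\{0,1\}$ on it. For $z\in D_M$, let $\mu_z$ be the product of the numbers $\theta_v(z)$, $v\in M$, omitting those that are zero or belong to dead stages.

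A table in $V_\sigma$ determines the vectors in $\Theta_s$ that span the column spaces of the live $Q_s$. The ratio $p(z)/\mu_z$ is the same for all non-zero entries of a column. Hence
\begin{equation}\label{param}
p(z)=\lambda_{[z]}\,\mu_z\quad(z\in\sigma),\qquad p(z)=0\quad(z\notin\sigma),
\end{equation}
with one scalar $\lambda_{[z]}\in\cc^*$ for each connected component $[z]$ of $\sigma$.

Conversely, define numbers $p(z)$ by (\ref{param}) from arbitrary such parameters. Each column of $Q_s$ is then zero or a multiple of $(t_s,\theta_s)$, so its top entry is the sum of the others. By descending induction on $|M|$, the $p(z)$ are the marginals of a table, and this table lies in $V_\sigma$. Thus $V_\sigma\cong(\cc^*)^{\kappa(\sigma)}\times\prod_s\Theta_s$.

By the moral graph criterion for d-separation \cite[Proposition 3.25]{L}, every global statement can be enlarged to a global statement $A\perpp B\mid C$ in which $M=A\cup B\cup C$ is ancestral, and each set $\{v\}\cup\pa(v)$ with $v\in M$ lies in $A\cup C$ or in $B\cup C$. Its minors $p(z_1)p(z_2)-p(z_3)p(z_4)$ satisfy $\mu_{z_1}\mu_{z_2}=\mu_{z_3}\mu_{z_4}$. On $V_\sigma$ such a minor vanishes identically, or vanishes nowhere, or gives the equation $\lambda_{[z_1]}\lambda_{[z_2]}=\lambda_{[z_3]}\lambda_{[z_4]}$. So $V_\sigma\cap V_\gl$ is empty or equals $H\times\prod_s\Theta_s$ for a closed subgroup $H$ of the torus. The components of these sets are rational, and each component of $V_\gl$ is the closure of one of them.
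\end{proof}

\section{A Primality Criterion for All Networks}

We call $G$ \emph{nested} if the sets $\de(v)$ form a chain under inclusion. A nested network will always be labeled so that $\de(1)\supseteq\dots\supseteq\de(n)$, with ties broken arbitrarily. Edges then go from smaller to larger nodes. From now on $r(b)$ is the number of ancestors of $b$. These ancestors form the set $[r(b)]$, so $M_v=[n]\setminus\de(v)$ and $I^{(r)}=I_\loc$.

\begin{thm}\label{criterion}
For any network $G$ and any $d_1,\dots,d_n\geq2$, the following are equivalent:
\begin{itemize}
\item[(a)] $I_\loc$ is prime;
\item[(b)] $V_\loc$ is irreducible;
\item[(c)] $G$ is nested, and $\dim(\sigma)<\delta$ for every pattern $\sigma\neq\mathcal A$.
\end{itemize}
In this case $I_\loc=I_\gl=P_G$, and $R/P_G$ is Cohen--Macaulay.
\end{thm}

The main task is to exclude embedded components and components of small dimension. We do this with a standard method for computing the depth of modules of semi-invariants; compare \cite{VdB}.

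\begin{prop}\label{CM}
If $G$ is nested and $\dim V_\loc=\delta$, then $R/I_\loc$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $m$ be the number of polynomials $f_z$, so there are $m+1$ unknowns $w_z$. The domain $B=S_0$ is positively graded by the degree in $w$. Let $\mathfrak m$ be its homogeneous maximal ideal. The degree zero part of the Koszul complex on the $f_z$ is a complex $0\to K_m\to\dots\to K_0$ of finitely generated torsion-free $B$-modules. By Proposition \ref{present}, $H_0(K)=R/I_\loc$, and all homology is supported on $V_\loc\subseteq\Spec B$. Each $K_i$ is a direct sum of graded pieces $S_\chi$ with $0\leq\chi\leq\sum_zL'_z$.

We claim that these $S_\chi$ are maximal Cohen--Macaulay modules. Let $\pp$ be the product of the projective spaces with coordinates $\theta_s$. It has dimension $\delta-1$. Let $E$ be the vector bundle $\Spec_\pp{\rm Sym}\bigl(\bigoplus_z\oo(L_z)\bigr)$. The $\oo(L_z)$ are globally generated, so $E\to\Spec B$ is proper and the preimage of $\mathfrak m$ is the zero section $\pp$. Since $\chi\geq0$, the sheaf $\oo_E(\chi)$ has sections $S_\chi$ and no higher cohomology. Therefore
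$$H^i_{\mathfrak m}(S_\chi)\;=\;H^i_\pp(E,\oo_E(\chi))\;=\;\bigoplus_{{\rm all}\ a_z\geq1}H^{i-m-1}\Bigl(\pp,\,\oo\bigl(\chi-\textstyle\sum_za_zL_z\bigr)\Bigr).$$
For any stage $s=(b,\gamma)$, choose a word $z$ of length $r(b)$ extending $\gamma$. Then $e_s$ occurs in $L_z-L'_z$, where $L'_\emptyset=0$. Since $L'_z\leq L_z$ for all $z$, every coordinate of $\chi-\sum a_zL_z$ is negative. By the K\"unneth formula, only the top cohomology of $\pp$ contributes. Thus $H^i_{\mathfrak m}(S_\chi)=0$ for $i\neq m+\delta$. The case $\chi=0$ gives $\dim B=m+\delta$, and the claim follows.

The acyclicity lemma \cite{PS} says that a complex $0\to K_m\to\dots\to K_0$ of finite modules over a local ring has no homology in positive degrees, provided that this homology has finite length and ${\rm depth}\,K_i\geq i$ for all $i$. If $\bigoplus_{i>0}H_i(K)$ were non-zero, a minimal prime of its support would have height at least $\dim B-\delta=m$. Localizing there contradicts the lemma. So $K$ resolves $R/I_\loc$, whose depth is therefore at least $(m+\delta)-m=\delta$.
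\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (a) implies (b). Assume (b). Then $V_\loc=V(P_G)$ by Theorem \ref{quotient}. Each $V_\sigma$ with $\sigma\neq\mathcal A$ lies in a proper closed subset, so $\dim(\sigma)<\delta$.

Suppose that $G$ is not nested. Choose $u'\in\de(u)\setminus\de(v)$ and $v'\in\de(v)\setminus\de(u)$. Neither of $u,v$ is a descendant of the other, so these four nodes are distinct. Let $F$ be a $d_u\times d_v$-matrix of rank two, let $\epsilon=(1,-1,0,\dots,0)$, and put
$$p_x=F(x_u,x_v)\,\epsilon(x_{u'})\,\epsilon(x_{v'}).$$
The local statements of $u$ and $v$ hold because their marginals vanish. The other local statements hold because each other variable splits off as a tensor factor. Now $M=[n]\setminus(\de(u)\cap\de(v))$ is ancestral and contains no common child of $u$ and $v$. So $u\perpp v\mid M\setminus\{u,v\}$ holds on $V(P_G)$. It fails at $p$, since $u',v'\in M$. This contradiction proves (c).

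Assume (c). By Theorem \ref{strata} and Proposition \ref{CM}, the ring $R/I_\loc$ is Cohen--Macaulay of dimension $\delta$, and the zero set of ${\bf p}$ has smaller dimension. Hence ${\bf p}$ is a non-zero divisor, and Theorem \ref{quotient} gives $I_\loc=P_G$.
\end{proof}

\section{The Classification in Closed Form}

Let $G$ be nested and labeled as above. We call $v$ \emph{active} if $N_v\neq\emptyset$, that is, if $c_v>0$. Let $u(b)$ be the largest active ancestor $u$ of $b$ such that $\pa(b)$ meets $N_u\cup\{u\}$. If there is none, put $u(b)=0$.

\begin{thm}\label{main}
If $G$ is not nested, then $I_\loc$ is not prime for any $d_1,\dots,d_n\geq2$. For nested $G$ the following hold.
\begin{itemize}
\item[(a)] If all variables have $d\geq2$ levels, then $I_\loc$ is prime if and only if every node $b$ satisfies
$$d^{\,|\pa(b)|}\;\geq\;d^{\,u(b)}+(d-1)\sum_{u(b)<v\leq r(b)}\bigl(d^{\,v-1}-d^{\,|\pa(v)|}\bigr).$$
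\item[(b)] For $d\geq3$, this holds if and only if $|\pa(b)|\geq v$ whenever $v$ is an active ancestor of $b$.
\item[(c)] $I_\loc$ is prime for all $d_1,\dots,d_n\geq2$ if and only if $\pa(b)\supseteq[v]$ whenever $v$ is an active ancestor of $b$.
\end{itemize}
\end{thm}

We derive this from two propositions that allow unequal numbers of levels. Both concern a nested network and the integers
$$\pi_b\;=\;d_{\pa(b)}-\sum_{u(b)<v\leq r(b)}c_v .$$

\begin{prop}\label{nec}
Suppose that $I_\loc$ is prime. Fix a node $b$, and regard $c=\sum_{v\leq r(b)}c_v$ as a polynomial in $d_1,\dots,d_n$. Then
\begin{equation}\label{ineq}
d_{\pa(b)}>c\qquad\hbox{and}\qquad d_{\pa(b)}>d_y\,\frac{\partial c}{\partial d_y}\quad\hbox{for all }y\in\pa(b).
\end{equation}
In particular, $\pi_b>\frac12d_{[u(b)]}$.
\end{prop}

\begin{proof}
We may assume $r=r(b)\geq1$. Let $Z$ be either $D_{[r]}$ or its subset $\{x_y=1\}$. Consider the tables $p_x=w(x_{[r]})\prod_{v>r}\theta_v(x)$ subject to the following conditions. The stages of $b$ that occur on $Z$ have $t_s=0$ and first entry $1$. All other stages have $t_s=1$. The table $w$ is arbitrary on $Z$. In the second case, its restriction to the complement of $Z$ factors according to the network on $[r]$, with $d_y-1$ levels at $y$.

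If $v>r$ then $b\notin\de(v)$, so the marginal on $M_v$ is $w\prod_{u\in M_v,\,u>r}\theta_u$. It satisfies the local statement of $v$, and generically it determines $\theta_v$. The marginal on $M_r$ vanishes on $Z$ and factors according to the network on $M_r$. Hence the local statements of all $v\leq r$ hold too.

We have obtained a generically injective family in $V_\loc$ on which ${\bf p}$ vanishes. Its dimension must be less than $\delta$. Counting parameters gives the dimension $\delta+c-d_{\pa(b)}$ in the first case. In the second case it gives $\delta+\partial c/\partial d_y-d_{\pa(b)}/d_y$, because $c$ has degree at most one in $d_y$. This proves (\ref{ineq}).

If $u(b)=0$, the first inequality says $\pi_b\geq1$. Otherwise put $u=u(b)$ and choose $y\in\pa(b)\cap(N_u\cup\{u\})$. Then $d_y\,\partial c_u/\partial d_y$ equals $(1-1/d_u)d_{[u]}$ or $(1-1/d_{N_u})d_{[u]}$, so it is at least $\frac12d_{[u]}$. Also $d_y\,\partial c_v/\partial d_y$ is at least $c_v$ for $v>u$, and it is non-negative for $v<u$. The second inequality now gives the last assertion.
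\end{proof}

\begin{prop}\label{suff}
If $\pi_b\geq d_{[u(b)]}$ for every node $b$, then $I_\loc$ is prime.
\end{prop}

\begin{proof}
If no node is active then $I_\loc=0$. Otherwise we cover $V_\loc$ by one irreducible variety of dimension at most $\delta$ and finitely many sets of smaller dimension. Then $V_\loc$ is irreducible by Proposition \ref{CM}, and Theorem \ref{criterion} applies. Throughout, $v$ and $b$ range over active nodes, and $v'$ is the next active node after $v$.

\smallskip\noindent{\sl Parameters.}
Let $p\in V_\loc$. For a live stage, let $(t_s,\theta_s)$ span the column space of $Q_s$, scaled so that the first non-zero entry of $\theta_s$ is $1$. For a dead stage put $\theta_s=(1,\dots,1)$. All nodes $b$ with $r(b)<v\leq b$ are active and satisfy $M_v\subseteq M_b$. So their local statements give a unique table $w_v$ on $D_{[v-1]}$ with
$$p(x_{M_v})=w_v(x)\prod_{r(b)<v\leq b}\theta_b(x).$$
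A stage of $v$ is dead exactly when $w_v$ vanishes on it. Comparing these formulas for $v$ and $v'$, we get one equation for each $z\in D_{[v]}$:
\begin{equation}\label{step}
w_v(z)\,\theta_v(z)\;=\sum_{x\in D_{[v'-1]},\ x_{[v]}=z}w_{v'}(x)\prod_{b\geq v',\ v\leq r(b)<v'}t_b(x).
\end{equation}
If $v$ is the last active node, then $p$ is determined by $w_v\theta_v$ and $d_{[n]}-d_{[v]}$ further coordinates.

\smallskip\noindent{\sl Counting.}
Divide $V_\loc$ into pieces according to which $t_s$ and which entries of the $w_v$ and $\theta_s$ vanish. Fix a piece. Call an equation (\ref{step}) \emph{void} if all terms on its right side vanish. Every other equation can be solved for an entry of $w_{v'}$, and different equations involve disjoint sets of such entries. We solve them in increasing order of $v$. If nothing vanishes, this leaves $d_{[n]}-\sum c_v=\delta$ free parameters, so that piece lies in an irreducible variety of dimension at most $\delta$.

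For a stage $s$ of $v$, let $i_s$ count the zeros of $\theta_s$, let $j_s$ count the zeros of $w_v$ on $s$, and let $k_s$ count the void equations with $z$ in $s$. Put $g_s=i_s+j_s$ if $s$ is live, and $g_s=d_v+d_{N_v}-1$ if $s$ is dead. The stage loses $g_s$ of its $d_v+d_{N_v}-1$ parameters, and one more if $t_s=0$. So the piece has dimension at most $\delta-g+k$, where
$$g=\sum_sg_s+\#\{s:t_s=0\},\qquad k=\sum_sk_s .$$
We must show that $g>0$ implies $g>k$. We may assume $k>0$.

The left side of a void equation is zero. In a live stage, the number of non-zero products $w_v\theta_v$ is $(d_v-i_s)(d_{N_v}-j_s)\geq d_v+d_{N_v}-1-g_s$. Hence every stage, live or dead, satisfies
\begin{equation}\label{two}
g_s\geq j_s\qquad\hbox{and}\qquad g_s\geq k_s-(d_v-1)(d_{N_v}-1).
\end{equation}

\smallskip\noindent{\sl Averaging.}
Give $D$ the uniform probability measure, and consider the events
$$T_b=\{t_b(x)=0\},\quad W_v=\{w_v(x)=0\},\quad Z_v=\{\hbox{the equation of $x_{[v]}$ is void}\}.$$
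For the last active node, $Z_v=\emptyset$. Let $\Omega_v$ be the union of the $T_b$ with $u(b)<v\leq r(b)$. By the definition of $u(b)$, this event does not involve the coordinates in $N_v\cup\{v\}$. Given a stage $s$ of $v$, it is therefore independent of $W_v$ and of $Z_v$.

Weight the two inequalities (\ref{two}) by $1-\Pr(\Omega_v\mid s)$ and $\Pr(\Omega_v\mid s)$, and sum over all stages. This gives
\begin{equation}\label{avg}
\sum_sg_s\;\geq\;\sum_v\Bigl(d_{[v-1]}\Pr(W_v\setminus\Omega_v)+d_{[v]}\Pr(Z_v\cap\Omega_v)-c_v\Pr(\Omega_v)\Bigr).
\end{equation}
Our hypothesis on the $\pi_b$ gives
$$\#\{s:t_s=0\}\;=\;\sum_bd_{\pa(b)}\Pr(T_b)\;\geq\;\sum_bd_{[u(b)]}\Pr(T_b)+\sum_vc_v\Pr(\Omega_v).$$
Finally, $k=\sum_vd_{[v]}\Pr(Z_v)$. So $g-k$ is at least the mean of the function
$$h\;=\;\sum_bd_{[u(b)]}{\bf 1}_{T_b}+\sum_vd_{[v-1]}{\bf 1}_{W_v\setminus\Omega_v}-\sum_vd_{[v]}{\bf 1}_{Z_v\setminus\Omega_v}.$$

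We claim that $h\geq0$. Let $x\in Z_v\setminus\Omega_v$. If $x\in W_{v'}\setminus\Omega_{v'}$, match the term $-d_{[v]}$ of $h(x)$ with the term $d_{[v'-1]}\geq d_{[v]}$. Otherwise, either $x\in\Omega_{v'}$ or one of the factors $t_b(x)$ in (\ref{step}) vanishes. In both cases $x\in T_b$ for some $b$ with $u(b)<v'$ and $v\leq r(b)$. As $u(b)$ is active or zero, and $x\notin\Omega_v$, we get $u(b)=v$. Match $-d_{[v]}$ with the term $d_{[u(b)]}$. Different nodes $v$ use different positive terms, which proves the claim.

\smallskip\noindent{\sl Strictness.}
Let $v$ be the first node with $Z_v\neq\emptyset$, and let $x\in Z_v$. If $x\in\Omega_v$, then $x\in T_b$ with $u(b)<v$, and the term $d_{[u(b)]}$ is unmatched. If $x\in W_v\setminus\Omega_v$, the term $d_{[v-1]}$ is unmatched. In either case $h(x)>0$. In the remaining case $\theta_v(x)=0$. The stage $s=(v,x_{\pa(v)})$ then has $g_s>j_s$ and $\Pr(\Omega_v\mid s)<1$, so (\ref{avg}) is strict. Thus $g>k$ in all cases.
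\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first sentence is part of Theorem \ref{criterion}. The inequality in (a) says $\pi_b\geq d^{u(b)}$, so it is sufficient by Proposition \ref{suff}.

Conversely, let $I_\loc$ be prime, so that $\pi_b>\frac12d^{u(b)}$. For $u(b)\leq v\leq r(b)$ put $a_v=d^{|\pa(b)|}-\sum_{v<y\leq r(b)}c_y$. Then $a_v\geq\pi_b>0$. We show by descending induction that $a_v$ is a power of $d$ or is at least $d^v$. This is clear for $v=r(b)$. If $a_v\geq d^v$, then $a_{v-1}\geq d^{v-1}$ because $c_v\leq d^v-d^{v-1}$. If $c_v=0$, then $a_{v-1}=a_v$. In the remaining case $a_v$ is a power of $d$ with
$$d^{v-1}\;\geq\;a_v\;>\;c_v\;\geq\;(d-1)^2d^{v-2}.$$
This forces $d=2$ and $a_v=2^{v-1}$, so $a_{v-1}=2^{|\pa(v)|}$. The induction is complete. At $v=u(b)$, the bound $\pi_b>\frac12d^{u(b)}$ now gives $\pi_b\geq d^{u(b)}$.

For (b) and (c), let $v$ be the last active ancestor of $b$, or $v=0$ if there is none. Either condition gives $d_{\pa(b)}\geq d_{[v]}$. Since $c_y\leq d_{[y]}-d_{[y-1]}$, this implies $\pi_b\geq d_{[u(b)]}$, and Proposition \ref{suff} applies. Conversely, let $v>0$. Primality and (\ref{ineq}) give
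$$d_{\pa(b)}\;>\;c_v\;=\;(1-1/d_v)(1-1/d_{N_v})\,d_{[v]} .$$
If all variables have $d\geq3$ levels, the right side exceeds $d^{v-1}$, which proves (b). If some $y\in[v]$ is not a parent of $b$, the inequality fails for large $d_y$, which proves (c).
\end{proof}

For unequal numbers of levels, Propositions \ref{nec} and \ref{suff} leave a factor of two between their bounds on $\pi_b$. Theorem \ref{criterion} decides the cases in between, but we have no closed formula for them in general. On four nodes the two propositions suffice.

\begin{ex}
We use the network numbers and node labels of \cite[Table 1]{GSS}. The $22$ networks other than {\tt 10}, {\tt 11}, {\tt 15}--{\tt 18}, {\tt 21} and {\tt 26} satisfy the condition in Theorem \ref{main}(c). Network {\tt 26} is not nested. In networks {\tt 11} and {\tt 15}--{\tt 18}, the sink $b$ has $u(b)=r(b)=3$ and at most two parents. So these six ideals are never prime. The other two have exact thresholds:
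\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Index & Edges & $I_\loc$ is prime if and only if\\ \hline
{\tt 10} & $3\to2\leftarrow4,\quad 2\to1\leftarrow3$ & $d_2\geq d_4$\\ \hline
{\tt 21} & $3\to2\leftarrow4,\quad 2\to1$ & $d_2>(d_3-1)(d_4-1)$\\ \hline
\end{tabular}
\end{center}
Sufficiency is Proposition \ref{suff}, and necessity is (\ref{ineq}) with $c=(d_3-1)(d_4-1)$. This agrees with the binary computations in \cite{GSS}, and with the failure found there for network {\tt 21} at levels $(2,2,2,3)$. It also shows that the extra components reported there for network {\tt 10} with $d_4>2$ occur only when $d_4>d_2$. \qed
\end{ex}

\end{document}
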